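\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,enumitem,xspace}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\CONGEST}{$\mathsf{CONGEST}$\xspace}
\newcommand{\LOCAL}{$\mathsf{LOCAL}$\xspace}
\DeclareMathOperator{\E}{\mathbb{E}}

\title{Optimal Distributed Dominating Set\\ in Bounded Arboricity Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic distributed algorithm that computes a $(2\alpha+1)(1+\eps)$-approximate minimum weighted dominating set in $O(\log\Delta/\log\log\Delta+\eps^{-O(1)})$ rounds, on graphs with arboricity at most $\alpha$ and maximum degree $\Delta$. The nodes need not know $\alpha$, $\Delta$, or $n$. If they know $\alpha$, the bound holds with $\Delta/\alpha$ in place of $\Delta$, and for constant $\eps$ we prove a matching lower bound for every $\alpha\ge2$. The factor $2\alpha+1$ is known to be optimal for deterministic algorithms whose running time is independent of $n$.

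The same approximation previously took $O(\eps^{-1}\log(\Delta/\alpha))$ rounds and required knowledge of $\alpha$ [Dory, Ghaffari, and Ilchi PODC'22]. Without this knowledge, the best factor in $O(\log\Delta/\log\log\Delta)$ rounds was $O(\alpha\log\Delta/\log\log\Delta)$, for unweighted graphs [Alipour and Farokhnejad 2026].

We also give a randomized algorithm with expected approximation factor $\max\{(1+\eps)\alpha,\allowbreak O(\log^2(1/\eps))\}$, which takes $O(\log\Delta/\log\log\Delta)$ rounds for every constant $\eps$.
\end{abstract}

\section{Introduction}

A dominating set of a graph contains a member of every closed neighborhood, and the minimum dominating set (MDS) problem asks for such a set of least weight. In general graphs of maximum degree $\Delta$, an $O(\log\Delta)$-approximation can be found in $O(\log^2\Delta)$ rounds of the \CONGEST model \cite{KMW06}. Any poly-logarithmic approximation needs $\Omega(\log\Delta/\log\log\Delta)$ rounds, even in the \LOCAL model \cite{KMW16}.

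Sparse graphs allow better approximations. Constant-round algorithms with optimal or almost optimal factors were recently found for classes that exclude a minor or have bounded expansion \cite{AS26,ASW26,Pic26}. We study the wider class of graphs of \emph{arboricity} at most $\alpha$, that is, graphs whose edge set is a union of $\alpha$ forests. For this class constant time is not enough, and our goal is to find the right number of rounds.

\subsection{MDS in Bounded Arboricity Graphs}

The study of this case began with Lenzen and Wattenhofer \cite{LW10}. They obtained the factor $O(\alpha^2)$ in $O(\log n)$ randomized rounds and the factor $O(\alpha\log\Delta)$ in $O(\log\Delta)$ deterministic rounds. Morgan, Solomon, and Wein \cite{MSW21} obtained $O(\alpha)$ in $O(\alpha\log n)$ randomized rounds. In the centralized setting, LP rounding gives $2\alpha+1$ \cite{BU17,Dvo19}, an algorithm of Sun gives $\alpha+1$ \cite{Sun21}, and $\alpha-1-\eps$ is NP-hard \cite{BU17}.

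The closest work to ours is by Dory, Ghaffari, and Ilchi \cite{DGI22}. Their main theorem is a deterministic $(2\alpha+1)(1+\eps)$-approximation for weighted MDS in $O(\eps^{-1}\log(\Delta/\alpha))$ rounds, when $\alpha$ is known. They also proved that a constant approximation needs $\Omega(\log\Delta/\log\log\Delta)$ rounds already for $\alpha=2$. For unknown $\alpha$, their algorithm loses another factor of $2$ and takes $O(\eps^{-1}\log n)$ rounds, and they left open whether the dependence on $n$ can be avoided.

Alipour and Farokhnejad \cite{AF26} then asked for the best factor that is achievable in $O(\log\Delta/\log\log\Delta)$ rounds. For unweighted graphs they obtained $O(\alpha\log\Delta/\log\log\Delta)$, using one-bit messages and knowledge of $\Delta$ but not of $\alpha$. They also observed that, for known $\alpha$, the algorithm of \cite{DGI22} can be tuned to give $O(\alpha\log^{\delta}\Delta)$ in this time, for any constant $\delta>0$.

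\subsection{Our Contribution}

Our main result settles the second of these questions for deterministic algorithms, up to a factor $1+\eps$, and answers the first one positively.

\begin{restatable}{theorem}{ThmMain}\label{thm:main}
For every $0<\eps<1$, a deterministic \CONGEST algorithm computes a $(2\alpha+1)(1+\eps)$-approximate minimum weighted dominating set on graphs with arboricity at most $\alpha$ in
\[
O\left(\frac{\log\Delta}{\log\log\Delta}+\eps^{-14}\right)
\]
rounds. The nodes need not know $\alpha$, $\Delta$, or $n$. If they know $\alpha$, the bound holds with $\Delta/\alpha$ in place of $\Delta$.
\end{restatable}

The hidden constant is absolute, so $\alpha$ may grow with $\Delta$ at any rate. We have not optimized the exponent of $\eps$. When $1/\eps$ exceeds a small power of $\log\Delta$, the algorithm of \cite{DGI22} can be faster.

\paragraph{Improved Approximation}
With randomness, the leading constant drops from $2$ to $1$ at the same speed.

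\begin{restatable}{theorem}{ThmRand}\label{thm:rand}
Let $0<\eps<1/2$, and suppose that the nodes know $\alpha$ and $\Delta$. A randomized \CONGEST algorithm computes a dominating set whose expected weight is at most $\max\{(1+\eps)\alpha,O(\log^2\frac1\eps)\}$ times the minimum, on graphs with arboricity at most $\alpha$. It takes $O\big(\log\frac1\eps\cdot\frac{\log\Delta}{\log\log\Delta}+\eps^{-7}\big)$ rounds.
\end{restatable}

For a large constant $\alpha$, the choice $\eps=\alpha^{-2}$ gives the factor $\alpha+1/\alpha$ in $O(\log\Delta/\log\log\Delta)$ rounds. The best previous distributed factor was $\alpha+O(\log\alpha)$, in $O(\frac{\alpha}{\log\alpha}\log\Delta)$ rounds \cite{DGI22}.

\paragraph{Lower Bound}
No deterministic constant-round algorithm beats the factor $2\alpha+1$ on $\alpha$-th powers of paths \cite[Theorem 8.7]{AS26}; see \cite{Pic26} for an earlier proof by Picavet. These graphs have arboricity at most $\alpha$ and maximum degree $2\alpha$. Hence the factor in Theorem~\ref{thm:main} is optimal, up to $1+\eps$, among deterministic algorithms whose running time is independent of $n$.

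For constant $\alpha\ge2$ and constant $\eps$, the running time matches the lower bound of \cite{DGI22}. That bound does not rule out a faster $O(\alpha)$-approximation when $\alpha$ is large, so we extend it to the whole range.

\begin{restatable}{theorem}{ThmLB}\label{thm:lb}
Let $c$ be a constant, let $\alpha\ge2$, and let $\Delta/\alpha$ be sufficiently large in terms of $c$. Suppose that a deterministic \LOCAL algorithm computes a $c\alpha$-approximation of unweighted MDS in $r$ rounds on all graphs with arboricity at most $\alpha$ and maximum degree at most $\Delta$. Then $r=\Omega\big(\frac{\log(\Delta/\alpha)}{\log\log(\Delta/\alpha)}\big)$, where the hidden constant depends only on $c$.
\end{restatable}

\subsection{Our Techniques}

We use the primal-dual scheme of \cite{DGI22}. Undominated nodes raise their packing values, and a node is selected when the values around it nearly add up to its weight. To save a factor $\log\log\Delta$, most steps must multiply a value by some $\gamma=\log^{\Omega(1)}\Delta$. Such a step is unsafe next to a \emph{congested} node, which already receives a noticeable load from growing values. In Section~\ref{sec:known}, each node first obtains a short list of neighbors that it has to watch. It slows down only if a $\gamma^{-4}$ fraction of the permitted list size is congested, and this can happen only $O(\gamma^7)$ times. Otherwise it takes the large step, after paying outright for the few neighbors that the step would overload.

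Knowledge of $\alpha$ is needed to decide when a value should stop growing. In Section~\ref{sec:unknown} we replace $\alpha$ by local estimates. We compute them only after the fast phase, when the remaining instance has weighted degrees of about $\gamma^3\alpha$ and load balancing converges in $\gamma^{O(1)}$ rounds. To remove the knowledge of $\Delta$, we try growing guesses and interpolate between their estimates in the analysis. Section~\ref{sec:rand} contains the randomized algorithm and Section~\ref{sec:lb} the lower bound.

\paragraph{Comparison to \cite{BCS17,EGM18,BEKS19}}
The idea of mixing large steps with a bounded number of slow steps comes from these algorithms for vertex cover and for set cover with frequency $f$. Their running times grow with $f$. In MDS the frequency can be $\Delta+1$ even in a tree, and even our lists have length about $\alpha$. The rule of paying for a small fraction of the list is what makes our running time independent of both. The lists come from a weighted form of the peeling in \cite{BE10,CSS19}. Our load balancing is a variant of the Frank--Wolfe method of \cite{DCS17}, and we analyze it with Blackwell's potential \cite{Bla56}.

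\section{Preliminaries}

Let $G=(V,E)$ have $n$ nodes, maximum degree $\Delta$, and arboricity at most $\alpha$, and put $\beta=\alpha+\frac12$. We write $N^+_v$ for the closed neighborhood of $v$, and $N^+_S=\bigcup_{v\in S}N^+_v$. The weights $w_v$ are positive integers of size $n^{O(1)}$, and $\opt$ is the minimum weight of a dominating set. Let $\tau_v=\min_{s\in N^+_v}w_s$. For a vector $z$ we write $z(S)=\sum_{v\in S}z_v$.

We use the letter $v$ for a node that has to be dominated and $s$ for a node that may dominate it. A \emph{pair} is a tuple $(v,s)$ with $s\in N^+_v$, so $\tau_v\le w_s$ for every pair. Sums that involve both $v$ and $s$ range over pairs only. A \emph{packing} is a vector $x\ge0$ whose \emph{loads} $X_s=\sum_{v\in N^+_s}x_v$ satisfy $X_s\le w_s$.

\begin{lemma}\label{lem:dual}
Every packing satisfies $x(V)\le\opt$.
\end{lemma}
\begin{proof}
If $S^*$ is an optimal dominating set, then $x(V)\le\sum_{s\in S^*}X_s\le w(S^*)$.
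\end{proof}

A \emph{split} of $U\subseteq V$ assigns a number $\theta_{vs}\in[0,1]$ to each pair with $v\in U$. We think of $v$ as holding the share $\theta_{vs}$ of the pair, and of $s$ as holding the rest.

\begin{observation}\label{obs:split}
Let $\theta$ be a split of $U$, and let $z\ge0$ be supported on $U$. Suppose that $\sum_s\theta_{vs}\le b_v$ for all $v\in U$ and $\sum_{v\in U}(1-\theta_{vs})z_v\le\lambda w_s$ for all $s$. Then every $S\subseteq V$ satisfies
\[
\sum_{s\in S}\sum_{v\in N^+_s}z_v\le\sum_{v\in U\cap N^+_S}b_vz_v+\lambda w(S).
\]
\end{observation}

To see this, write each term as $\theta_{vs}z_v+(1-\theta_{vs})z_v$. Now orient each of the $\alpha$ forests of $G$ towards its roots. Let $\theta^*_{vs}$ be $1$ if the edge points from $v$ to $s$, $0$ if it points from $s$ to $v$, and $\frac12$ if $v=s$. Then $\sum_s\theta^*_{vs}\le\beta$ and $\sum_v(1-\theta^*_{vs})\le\beta$. This split appears only in the analysis. By Observation~\ref{obs:split}, all $U,Z\subseteq V$ satisfy
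\begin{equation}\label{eq:sparse}
\sum_{v\in U,\ s\in Z}\tau_v\le\beta\,\big(\tau(U)+w(Z)\big).
\end{equation}

In the proofs we assume $\eps\le1/12$ and lose factors $1+O(\eps)$. The theorems follow by scaling $\eps$ by a constant. A node $s$ is \emph{tight} if $X_s\ge(1-\eps)w_s$, and $v$ is \emph{blocked} if $N^+_v$ contains a tight node. A step that raises packing values is \emph{safe} if it does not change the value of any blocked node and adds at most $\eps w_s$ to each load $X_s$. A safe step turns a packing into a packing. The next lemma is the basic procedure of \cite{DGI22}.

\begin{lemma}\label{lem:slow}
Let $x$ be a packing and $K\ge2$, and let each $v\in U$ have a budget $0\le\zeta_v\le Kx_v$. In $O(\eps^{-1}\log K)$ rounds we can find $z$ supported on $U$, with $0\le z_v\le\zeta_v$, such that $x+z$ is a packing in which every $v\in U$ is blocked or has $z_v=\zeta_v$.
\end{lemma}
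\begin{proof}
In each of $\lceil\log_{1+\eps}(K+1)\rceil$ steps, every unblocked $v\in U$ multiplies its value by $1+\eps$, truncating at $x_v+\zeta_v$. These steps are safe.
\end{proof}

\paragraph{Model}
The network is $G$, and the rounds are synchronous. A message has $O(\log n)$ bits in \CONGEST and any length in \LOCAL. Identifiers come from a range of size $n^{O(1)}$, and we assume $\eps\ge n^{-O(1)}$. Values that change by repeated multiplication are never sent explicitly. A node announces which update it applied, and its neighbors keep track of the value. Every other number that we send is a ratio of integers of size $n^{O(1)}$. We read $\log D/\log\log D$ as $1$ when $D$ is below a constant.

\section{Algorithm for Known Arboricity}\label{sec:known}

We begin with the setting of \cite{DGI22}, which already needs the main new step.

\begin{theorem}\label{thm:known}
If the nodes know $\alpha$ and $\Delta$, a $(2\alpha+1)(1+\eps)$-approximation of weighted MDS can be computed deterministically in $O\big(\frac{\log(\Delta/\alpha)}{\log\log(\Delta/\alpha)}+\eps^{-7}\big)$ \CONGEST rounds.
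\end{theorem}

The fast phase is the following lemma, stated in the generality that Section~\ref{sec:unknown} needs. The number $a_v$ is a rough local estimate of the arboricity.

\begin{lemma}\label{lem:fast}
Let $\gamma\ge4/\eps$ and $1\le\alpha_0\le\alpha$ be integers, and let $D\ge2$. Let $x$ be a packing, and let $W\subseteq V$ satisfy $|N^+_s|\le\alpha_0D$ for all $s\in N^+_W$. There is a deterministic algorithm that does not use $\alpha$, is run by the nodes of $N^+_W$, and takes $O(\log_\gamma D+\gamma^7)$ rounds. It outputs sets $C\subseteq V$ and $U\subseteq W$, integers $a_v\ge\alpha_0$ for $v\in W$, and a vector $y\ge0$ supported on $W$, such that $x+y$ is a packing and:
\begin{enumerate}[label=(\alph*)]
\item Every node of $W\setminus U$ is blocked in $x+y$ or dominated by $C$, and $w(C)\le5\beta\,\opt/\gamma$.
\item $y_v\le\tau_v/(\gamma^2a_v)$ for all $v\in W$, with equality for $v\in U$.
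\item The set $B=\{v\in W:a_v>4\gamma\beta\}$ satisfies $\tau(B)\le\beta\,\opt/(\gamma D^2)$.
\item There exists a split $\tilde\theta$ of $W$ such that, for all $v\in W$ and all $s$,
\[
\sum_s\tilde\theta_{vs}\le\min\{\beta,\gamma a_v\},\qquad
\sum_{v\in W}(1-\tilde\theta_{vs})\tau_v\le\Big(1+\frac1\gamma\Big)\beta w_s,\qquad
\sum_{v\in W}(1-\tilde\theta_{vs})y_v\le\frac{2w_s}{\gamma}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:known}]
Apply Lemma~\ref{lem:fast} with $x=0$, $W=V$, $\alpha_0=\alpha$, $D=\max\{2,(\Delta+1)/\alpha\}$, and $\gamma=\lceil\max\{4/\eps,\log^{1/8}D\}\rceil$. Put $\lambda=1/(2\beta)$. By (b), all nodes have $y_v\le\lambda\tau_v$, and the nodes of $U\setminus B$ have $y_v\ge\tau_v/(4\gamma^3\beta)$. Using Lemma~\ref{lem:slow}, we raise the value of each $v\in U\setminus B$ until $v$ is blocked or its value is $\lambda\tau_v$. This takes $O(\eps^{-1}\log\gamma)$ rounds, so the total time is as claimed.

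Let $x$ be the final packing and $S$ its set of tight nodes. We output $S\cup C$, together with a cheapest node of $N^+_v$ for each $v$ that is still undominated. Observation~\ref{obs:split}, applied to $\theta^*$, gives
\[
(1-\eps)w(S)\le\beta\,x(N^+_S)+w(S)/2 .
\]
An undominated node outside $B$ pays $\tau_v=2\beta x_v$. The total weight is therefore at most $\frac{2\beta}{1-2\eps}x(V)+w(C)+\tau(B)\le(1+O(\eps))\,2\beta\,\opt$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fast}]
We first compute the estimates $a_v$ and lists $L_v\subseteq N^+_v$, and then the vector $y$.

\paragraph{Algorithm for the Lists}
Let $T=\lceil4\log_\gamma D\rceil$. For each guess $a=\alpha_02^j$ with $0\le j\le\lceil\log_2D\rceil$, put $U^a_0=W$ and $Z^a_0=N^+_W$. For $t=1,\dots,T$, compute
\[
Z^a_t=\{s:\tau(N^+_s\cap U^a_{t-1})>aw_s\},\qquad
U^a_t=\{v\in W:|N^+_v\cap Z^a_t|>a\}.
\]
By induction, these sets shrink as $t$ or $a$ grows. So all guesses can run together in $O(T)$ rounds, with each node sending the largest $j$ for which it survives. The largest guess has $U^a_1=\emptyset$. Let $a_v$ be the smallest guess with $v\notin U^{a_v}_T$, let $t_v$ be the first time with $v\notin U^{a_v}_{t_v}$, and put $L_v=N^+_v\cap Z^{a_v}_{t_v}$. We claim that
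\begin{equation}\label{eq:lists}
|L_v|\le a_v\qquad\text{and}\qquad\sum_{v\in W:\ s\notin L_v}\frac{\tau_v}{a_v}\le w_s .
\end{equation}
The first bound holds by definition. For the second, let $(a,t)$ be the lexicographically smallest value of $(a_v,t_v)$ among the nodes in the sum. Then $s\notin Z^a_t$. Every node $v$ in the sum lies in $U^a_{t-1}$, because either $a_v=a$ and $t_v\ge t$, or $a_v>a$ and $v\in U^a_T$. The sum is thus at most $\tau(N^+_s\cap U^a_{t-1})/a\le w_s$.

To prove (c), let $a$ be the smallest guess that is at least $2\gamma\beta$. If there is none, then $B=\emptyset$. Otherwise $a\le4\gamma\beta$, so $B\subseteq U^a_T$. Let $E_t=\sum_{v\in U^a_t,\,s\in Z^a_t}\tau_v$. The definitions give $a\,w(Z^a_t)\le E_{t-1}$ and $a\,\tau(U^a_t)\le E_t\le E_{t-1}$. By \eqref{eq:sparse},
\[
E_t\le2\beta E_{t-1}/a\le E_{t-1}/\gamma .
\]
The values $\tau_v/(\alpha_0D)$ on $W$ form a packing, so $E_0\le\alpha_0D\,\tau(W)\le(\beta D)^2\opt$. Hence $\tau(B)\le E_T/a\le\gamma^{-T}D^2\beta\,\opt/\gamma$, which gives (c).

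\paragraph{Algorithm for the Partial Dominating Set}
Let $\kappa_v=\tau_v/(\gamma^2a_v)$. We start with $C=\emptyset$. The unblocked nodes of $W$ become \emph{active} and set $y_v=\kappa_v/D$, and all other nodes have $y_v=0$. This step is safe, as it adds at most $w_s/\gamma^2$ to the load of $s$. We then run $\lceil\log_\gamma D\rceil+2\gamma^7+1$ iterations of the following steps.
\begin{enumerate}
\item A node stops being active if it is blocked in $x+y$, is dominated by $C$, or has $y_v=\kappa_v$.
\item A node $s$ is \emph{congested} if the active nodes $v$ with $s\in L_v$ have total $y$-value more than $w_s/\gamma^2$.
\item An active node $v$ is \emph{slow} if more than $a_v/\gamma^4$ nodes of $L_v$ are congested, and \emph{fast} otherwise.
\item A node $s$ joins $C$ if the fast nodes $v$ with $s\in L_v$ have total $y$-value more than $w_s/\gamma^2$.
\item Each fast node not dominated by $C$ sets $y_v\gets\min\{\kappa_v,\gamma y_v\}$. Every other active node sets $y_v\gets\min\{\kappa_v,(1+1/\gamma)y_v\}$.
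\end{enumerate}
Finally, $U$ consists of the nodes of $W$ that are neither blocked nor dominated by $C$.

Step 5 is safe. The updates by $1+1/\gamma$ add at most $w_s/\gamma$ to the load of $s$. By step 4, the updates by $\gamma$ at nodes with $s\in L_v$ add at most $w_s/\gamma$. By \eqref{eq:lists}, those at nodes with $s\notin L_v$ add at most $w_s/\gamma^2$. The total is at most $3w_s/\gamma\le\eps w_s$.

Next we show that no node is active at the end. Let $\hat y_v=y_v$ if $y_v<\kappa_v$, and $\hat y_v=(1+1/\gamma)\kappa_v$ otherwise. In each iteration, every active node raises $\hat y_v$ by at least $y_v/\gamma$. So $\sum_{v\in N^+_s}\hat y_v$ grows by more than $w_s/\gamma^3$ whenever $s$ is congested. This sum never exceeds $2w_s$, so $s$ is congested at most $2\gamma^3$ times. Therefore $v$ is slow at most
\[
\frac{|L_v|\cdot2\gamma^3}{a_v/\gamma^4}\le2\gamma^7
\]
times. It is fast at most $\lceil\log_\gamma D\rceil$ times, so it is inactive at the end. In particular, $y_v=\kappa_v$ for $v\in U$, which proves (b).

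When $s$ joins $C$, we pay for it by charging $\gamma^2y_v$ to each fast node $v$ with $s\in L_v$. Such a node $s$ is congested, so $v$ is charged at most $a_v/\gamma^4$ times in this iteration. Afterwards $v$ is inactive and is never charged again. Since $a_vy_v\le\tau_v$, we obtain (a) from
\[
w(C)\le\sum_{v\in W}\frac{a_vy_v}{\gamma^2}\le\frac{4\beta}{\gamma}\,y(W)+\tau(B)\le\frac{5\beta}{\gamma}\,\opt .
\]

It remains to prove (d). If $a_v\le\beta/\gamma$, let $\tilde\theta_{vs}$ be $1$ for $s\in L_v$ and $0$ otherwise. If $a_v>\beta/\gamma$, let $\tilde\theta_{vs}=\theta^*_{vs}$. The first inequality holds in both cases. By \eqref{eq:lists}, the nodes of the first kind contribute at most $\beta w_s/\gamma$ to the second sum and at most $w_s/\gamma^2$ to the third. A node of the second kind has $\tau_v\le w_s$ and $y_v\le w_s/(\gamma\beta)$. So these nodes contribute at most $\beta w_s$ and $w_s/\gamma$, respectively.
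\end{proof}

\section{Algorithm for Unknown Arboricity and Degree}\label{sec:unknown}

The proof of Theorem~\ref{thm:known} stops each node at the value $\tau_v/(2\beta)$. We now stop it at about $\tau_v/(2b_v)$, where $b_v$ is the estimate given by the next lemma.

\begin{lemma}\label{lem:fine}
Given the output of Lemma~\ref{lem:fast}, a deterministic algorithm that does not use $\alpha$ computes, in $O(\gamma^{14})$ rounds, numbers $b_v\ge a_v/(4\gamma)$ for $v\in U$ and a split $\theta$ of $U$ such that:
\begin{enumerate}[label=(\alph*)]
\item $\sum_s\theta_{vs}\le b_v$ for all $v\in U$, and $\sum_{v\in U}(1-\theta_{vs})\tau_v/b_v\le w_s$ for all $s$.
\item The nodes with $b_v>(1+3/\gamma)\beta$ have total $\tau$-value $O(\beta/\gamma)\cdot\opt$.
\end{enumerate}
\end{lemma}

\ThmMain*

\begin{proof}
Let $\alpha_0=\alpha$ if $\alpha$ is known, and $\alpha_0=1$ otherwise. For $i\ge0$, define
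\[
\gamma_i=2^i\lceil4/\eps\rceil,\qquad D_i=\gamma_i^{\gamma_i^{14}},\qquad
V_i=\{v:|N^+_s|\le\alpha_0D_i\text{ for all }s\in N^+_v\}.
\]
Note that $\sum_i1/\gamma_i\le\eps/2$. We maintain one packing, initially zero, and a set $P_i$ of \emph{pending} nodes, initially $P_0=V$. The nodes of $N^+_{P_i}$ run stage $i$ as follows.
\begin{enumerate}
\item Apply Lemmas~\ref{lem:fast} and~\ref{lem:fine} with $\gamma_i$, $D_i$, and $W=P_i\cap V_i$. Denote the outputs by $C_i$, $U_i$, $y^i$, $b^i$, and $\theta^i$, and add $y^i$ to the packing.
\item Each $v\in P_i$ computes $h_i(v)=\min\{1,\mathrm{dist}(v,P_i\setminus V_i)/\gamma_i\}$. The distance is measured in $G[N^+_{P_i}]$ and may be infinite.
\item Let $F_i=\{v\in U_i:h_i(v)=1\}$. Each $v\in F_i$ sets $b_v=\max\{b^j_v:j\le i,\ v\in U_j\}$. Apply Lemma~\ref{lem:slow} to $F_i$ with budgets $\tau_v/(2b_v)$, and add the resulting values $z_v$ to the packing.
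\item Put $P_{i+1}=(P_i\setminus V_i)\cup(U_i\setminus F_i)$.
\end{enumerate}
We output the set $S$ of all tight nodes and the sets $C_i$, together with a cheapest node of $N^+_v$ for each $v$ that these sets do not dominate. A node $v$ makes this last decision once no node within distance two is pending, since the loads in $N^+_v$ are then final. Thus a node can halt $O(1)$ rounds after no node within distance three is pending.

\paragraph{Running Time}
The budget of $v\in F_i$ is at most $2\gamma_i^3y^i_v$, by Lemma~\ref{lem:fast}(b) and the lower bound on $b^i_v$. Hence stage $i$ takes $O(\gamma_i^{14})$ rounds, on a schedule that all nodes know. Let $I$ be the first index with $\alpha_0D_I\ge\Delta+1$. Then $V_I=V$, so $P_{I+1}=\emptyset$ and the total time is $O(\gamma_I^{14})$. If $I=0$, this is $O(\eps^{-14})$. Otherwise $g=\gamma_{I-1}^{14}$ satisfies $g\log g\le14\log((\Delta+1)/\alpha_0)$, and the time is $O(g)=O\big(\frac{\log(\Delta/\alpha_0)}{\log\log(\Delta/\alpha_0)}\big)$.

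\paragraph{Combining the Splits}
Let $F=\bigcup_iF_i$. For $v\in F_i$, define
\[
\mu_j(v)=h_j(v)\prod_{k<j}(1-h_k(v))\quad\text{for }j\le i,\qquad \mu_j(v)=0\quad\text{for }j>i.
\]
These numbers add up to $1$, because $h_i(v)=1$. If $\mu_j(v)>0$, then $v\in P_j\cap V_j$, and moreover $j=i$ or $v\in P_{j+1}$. In both cases $v\in U_j$. Hence $\theta_{vs}=\sum_j\mu_j(v)\theta^j_{vs}$ is a split of $F$ with $\sum_s\theta_{vs}\le b_v$.

Fix $s$, and let $m_k$ be the largest value of $h_k$ on $P_k\cap N^+_s$, or $0$ if this set is empty. Any two nodes of this set are within distance two in $G[N^+_{P_k}]$, so they all have $h_k\ge m_k-2/\gamma_k$. Therefore
\[
\sum_j\max_{v\in F\cap N^+_s}\mu_j(v)\le\sum_{j\le I}m_j\prod_{k<j}\Big(1-m_k+\frac2{\gamma_k}\Big)\le\prod_{k\le I}\Big(1+\frac2{\gamma_k}\Big)\le1+2\eps .
\]
The middle inequality follows by backward induction on the stages, since $m+(1-m+\eta)\Pi\le(1+\eta)\Pi$ for $m\ge0$ and $\Pi\ge1$. Whenever $\mu_j(v)>0$ we have $z_v\le\tau_v/(2b^j_v)$, so Lemma~\ref{lem:fine}(a) yields
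\begin{equation}\label{eq:half}
\sum_{v\in F}(1-\theta_{vs})z_v\le\Big(\frac12+\eps\Big)w_s .
\end{equation}

\paragraph{Approximation Factor}
Let $y=\sum_iy^i$, so that the final packing is $y+z$. Apply Observation~\ref{obs:split} to each $y^i$ with the split of Lemma~\ref{lem:fast}(d), and to $z$ with \eqref{eq:half}. Since $\sum_i2/\gamma_i\le\eps$, we get
\[
(1-\eps)w(S)\le\beta\,y(V)+\eps\,w(S)+\sum_{v\in F\cap N^+_S}b_vz_v+\Big(\frac12+\eps\Big)w(S).
\]
A node that is dominated by neither $S$ nor $\bigcup_iC_i$ lies in $F\setminus N^+_S$. It has used its entire budget, so it pays $\tau_v=2b_vz_v$. The output therefore has weight at most
\[
\frac{2}{1-6\eps}\Big(\beta\,y(V)+\sum_{v\in F}b_vz_v\Big)+\sum_iw(C_i).
\]
The last sum is $O(\eps\beta)\opt$ by Lemma~\ref{lem:fast}(a). If $b_v>(1+\eps)\beta$, then $v$ is counted by Lemma~\ref{lem:fine}(b) in some stage. As $b_vz_v\le\tau_v$, such nodes contribute at most $\sum_iO(\beta/\gamma_i)\opt=O(\eps\beta)\opt$. The remaining terms in the parentheses add up to at most $(1+\eps)\beta(y(V)+z(V))\le(1+\eps)\beta\,\opt$. So the weight is at most $(1+O(\eps))\,2\beta\,\opt$.
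\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fine}]
Each $v\in U$ keeps a counter $p_v$, and each $s$ keeps a counter $q_s$. All counters start at zero. For $t=1,\dots,R$, where $R=\gamma^{14}$, we do the following.
\begin{enumerate}
\item Among the nodes $s\in N^+_v$ with $q_s>p_v$, each $v\in U$ picks the $\gamma a_v$ with the largest $q_s$, or all of them if there are fewer. It sets $\theta^{(t)}_{vs}=1$ for these nodes and $\theta^{(t)}_{vs}=0$ for the others.
\item Add $\sum_s\theta^{(t)}_{vs}$ to $p_v$, and add $\sum_{v\in U}(1-\theta^{(t)}_{vs})\tau_v/w_s$ to $q_s$.
\end{enumerate}
Let $\bar\theta$ be the average of the $R$ splits, and let $\bar p_v$ and $\bar q_s$ be the final counters divided by $R$. Node $v$ takes $b_v$ to be the least $b\ge a_v/(4\gamma)$ with
\begin{equation}\label{eq:takeback}
\bar p_v+\sum_{s:\ \bar q_s>b}(1-\bar\theta_{vs})\le b .
\end{equation}
The least value exists because the left side is non-increasing and right-continuous in $b$. Let $\theta_{vs}=1$ if $\bar q_s>b_v$, and $\theta_{vs}=\bar\theta_{vs}$ otherwise. The first part of (a) is \eqref{eq:takeback}. The second part holds because $\sum_v(1-\bar\theta_{vs})\tau_v=\bar q_sw_s$, and only nodes with $b_v\ge\bar q_s$ have $\theta_{vs}<1$.

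To prove (b), put $\eta=\beta/\gamma$, $\beta'=\beta+\eta$, and $d_s=\tau(N^+_s\cap U)/w_s$. Let $H=\{s:d_s>\beta'\}$, and write $u_+=\max\{u,0\}$. After iteration $t$, define
\[
\Phi_t=\sum_{v\in U}\tau_v(p_v-t\beta')_+^2+\sum_sw_s(q_s-t\beta')_+^2 .
\]
An iteration adds at most $d_s$ to $q_s$, so the terms with $s\notin H$ are always zero. Fix $t$, and let $p_v,q_s$ denote the counters before iteration $t$. Let $g_v$ and $g'_s$ be their increments minus $\beta'$, and put $\phi(u)=(u-(t-1)\beta')_+$. The inequality $(u+g)_+^2\le(u_++g)^2$ gives
\begin{equation}\label{eq:blackwell}
\Phi_t-\Phi_{t-1}\le2\Big(\sum_{v\in U}\tau_v\phi(p_v)g_v+\sum_sw_s\phi(q_s)g'_s\Big)+\sum_{v\in U}\tau_vg_v^2+\sum_{s\in H}w_sd_s^2 .
\end{equation}
The expression in parentheses equals
\[
\sum_{v\in U}\tau_v\sum_s\Big(\theta^{(t)}_{vs}\phi(p_v)+(1-\theta^{(t)}_{vs})\phi(q_s)\Big)-\beta'\sum_{v\in U}\tau_v\phi(p_v)-\beta'\sum_sw_s\phi(q_s).
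\]
Since $\phi$ is non-decreasing, the choice of $v$ in step 1 minimizes its inner sum among all fractional choices of total at most $\gamma a_v$. So the expression cannot decrease if we replace $\theta^{(t)}$ by the split $\tilde\theta$ of Lemma~\ref{lem:fast}(d). For that split it is at most zero.

We now bound the last two sums in \eqref{eq:blackwell}. Lemma~\ref{lem:fast}(c) gives $(\alpha_0D)^2\tau(B)\le\beta^3\opt$. Each $v\in U\setminus B$ has $\tau_v\le4\gamma^3\beta y_v$, and $y$ is a packing. Hence $\tau(U)\le5\gamma^3\beta\,\opt$, and the nodes outside $B$ contribute at most $4\gamma^3\beta$ to each $d_s$. The contribution $d^B_s$ of $B$ is at most $\alpha_0D$, and $\sum_sw_sd^B_s\le\alpha_0D\,\tau(B)$. By \eqref{eq:sparse}, $\beta'w(H)\le\beta(\tau(U)+w(H))$, that is, $w(H)\le\gamma\,\tau(U)$. Together,
\[
\sum_{s\in H}w_sd_s^2\le2(4\gamma^3\beta)^2w(H)+2(\alpha_0D)^2\tau(B)=O(\gamma^{10}\beta^3)\,\opt .
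\]
The increment of $p_v$ is at most $4\gamma^2\beta$ for $v\notin B$, and at most $\alpha_0D$ for $v\in B$. Thus
\[
\sum_{v\in U}\tau_vg_v^2\le(4\gamma^2\beta)^2\tau(U)+(\alpha_0D)^2\tau(B)=O(\gamma^7\beta^3)\,\opt .
\]
Summing \eqref{eq:blackwell} over $t$ and dividing by $R^2$, we get
\[
\Psi:=\sum_{v\in U}\tau_v(\bar p_v-\beta')_+^2+\sum_sw_s(\bar q_s-\beta')_+^2=O(\beta^3/\gamma^4)\,\opt .
\]

Let $b^*=\beta'+2\eta=(1+3/\gamma)\beta$, and suppose that $v\in U\setminus B$ has $b_v>b^*$. Since $a_v/(4\gamma)\le b^*$, inequality \eqref{eq:takeback} fails at $b=b^*$. So either $\bar p_v>\beta'+\eta$, or $\sum_{s:\bar q_s>b^*}(1-\bar\theta_{vs})>\eta$. The nodes of the first kind have total $\tau$-value at most $\Psi/\eta^2$. For $\bar q_s>b^*$ we have $\bar q_s\le2\gamma(\bar q_s-\beta')\le\gamma(\bar q_s-\beta')^2/\eta$. So the nodes of the second kind have total $\tau$-value at most
\[
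\frac1\eta\sum_{s:\ \bar q_s>b^*}w_s\bar q_s\le\frac{\gamma\Psi}{\eta^2}=O(\beta/\gamma)\,\opt .
\]
Adding $\tau(B)$ proves (b).
\end{proof}

\section{Randomized Algorithm}\label{sec:rand}

As in \cite{DGI22}, we stop the packing early and dominate the remaining nodes by sampling. The sampling probabilities come from a fractional greedy algorithm in the style of \cite{KW05}, which we accelerate with fast and slow steps. We run it on the residual weights, as in the local ratio method \cite{BE85}, so that we pay the maximum of the two approximation factors instead of their sum.

\ThmRand*

\begin{proof}
Run the algorithm of Theorem~\ref{thm:known} with $\gamma=\lceil\max\{4/\eps,\log^{1/8}\Delta\}\rceil$ and $\lambda=\eps/\alpha$, but omit the final choice of cheapest nodes. We select $C$ and dominate $B$ by cheapest nodes, at a cost of $O(\eps\alpha)\opt$. Let $x$ be the packing, $S$ its set of tight nodes, and $U'$ the set of unblocked nodes in $U\setminus B$. All nodes have $x_v\le\eps\tau_v/\alpha$, with equality on $U'$.

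Put $w'_s=w_s-X_s$, and let $\opt'$ be the least $w'$-weight of a set that dominates $U'$. An optimal dominating set of $G$ shows that $\opt'\le\opt-x(V)$. No node of $N^+_{U'}$ is tight, so $\tau(N^+_s\cap U')\le\alpha w'_s/\eps^2$ for every $s$.

We run one phase for each $k=\alpha/\eps^2,\alpha/(2\eps^2),\dots$ with $k>\eps\alpha$. A phase starts with $\tau(N^+_s\cap U')\le2kw'_s$ for all $s$, which implies $\tau(U')\le2k\,\opt'$. Call $s$ \emph{active} while $\tau(N^+_s\cap U')>kw'_s$. The active nodes start with $p_s=1/(\Delta+1)$, and the others with $p_s=0$. Write $Q_v=\sum_{s\in N^+_v}p_s$, and repeat the following.
\begin{enumerate}
\item Remove from $U'$ the nodes with $Q_v\ge1$, and update the set of active nodes.
\item Call $v\in U'$ \emph{congested} if the active nodes in $N^+_v$ have total $p$-value more than $1/\gamma$.
\item An active node $s$ is \emph{fast} if the uncongested nodes in $N^+_s\cap U'$ have total $\tau$-value at least $kw'_s/2$, and \emph{slow} otherwise. Fast nodes multiply $p_s$ by $\gamma$, and slow nodes double it.
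\end{enumerate}
An active node has $p_s<1$, so it is fast at most $\lceil\log_\gamma(\Delta+1)\rceil$ times. A congested node sees $Q_v$ grow by more than $1/\gamma$, so it is congested at most $\gamma$ times. When $s$ is slow, its congested nodes have $\tau$-value more than $kw'_s/2$, out of an initial total of at most $2kw'_s$. Hence $s$ is slow at most $4\gamma$ times. After $O(\log_\gamma\Delta+\gamma)$ iterations no node is active, and the next phase can start. There are $O(\log\frac1\eps)$ phases, which gives the claimed running time.

We pay for an increase of $p_s$ by $\delta$ by charging $2\delta\tau_v/k$ to nodes $v\in N^+_s\cap U'$. A fast node charges the uncongested ones, while the initialization and the slow nodes charge all of them. This covers the cost $\delta w'_s$. Before the step in which $Q_v$ reaches $1$, the increases charged to $v$ total less than $1$. In that step they total at most $2$, with at most $1$ from slow nodes and at most $1$ from fast nodes. So each phase has $\sum_sw'_sp_s\le6\tau(U')/k\le12\,\opt'$, with $U'$ taken at the start of the phase.

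Now let $p_s$ denote the sum over all phases, and sample each $s$ independently with probability $\min\{1,3p_s\ln\frac1\eps\}$. Let $S'$ consist of the sampled nodes, together with a node of weight $\tau_v$ in $N^+_v$ for each node $v$ of the initial set $U'$ that they miss. A removed node is missed with probability at most $\eps^3$, and the initial set has $\tau$-value at most $\alpha\,\opt'/\eps^2$. The nodes that were never removed have $\tau$-value at most $2\eps\alpha\,\opt'$. Therefore $\E[w'(S')]\le\rho\,\opt'$, where $\rho=O(\log^2\frac1\eps)+3\eps\alpha$.

Finally, modify $\theta^*$ by setting $\theta^*_{vv}=0$. Then each $v$ holds at most $\alpha$ pairs and each $s$ at most $\alpha+1\le2\alpha$. Observation~\ref{obs:split} gives
\[
(1-\eps)w(S\cup S')\le\sum_{s\in S\cup S'}X_s+w'(S')\le\alpha\,x(V)+2\eps\,w(S\cup S')+w'(S').
\]
It follows that $(1-3\eps)\E[w(S\cup S')]\le\alpha\,x(V)+\rho(\opt-x(V))\le\max\{\alpha,\rho\}\,\opt$. Since $3\eps\le1/4$, this maximum is at most $\max\{\alpha,O(\log^2\frac1\eps)\}$.
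\end{proof}

\section{Lower Bound}\label{sec:lb}

\ThmLB*

\begin{proof}
We use the following result of Kuhn, Moscibroda, and Wattenhofer \cite{KMW16}. For every constant $c'$ and every sufficiently large $d$, there is a graph $G$ with degrees between $1$ and $d$ such that any algorithm that outputs a $c'$-approximate vertex cover of $G$, for every assignment of the identifiers $1,\dots,|V(G)|$, needs $\Omega(\log d/\log\log d)$ rounds. We combine the reduction of \cite{DGI22} with a layered construction and a Ramsey argument as in \cite{CHW08}.

Let $k=\lfloor\alpha/2\rfloor$, $d=\lfloor(\Delta-1)/k\rfloor$, and $m=kd$. Take $G$ as above with $c'=72c$, and let $\mathrm{VC}$ be the size of its minimum vertex cover. Then $|V(G)|\le2d\cdot\mathrm{VC}$. For a large multiple $N$ of $k$, we build a graph $H$ with $N$ layers. Layer $\ell$ contains the following nodes.
\begin{itemize}
\item A node $(v,j,\ell)$ for each $v\in V(G)$ and $j\in[m]$.
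\item A hub $(v,\ell)$ for each $v\in V(G)$, adjacent to $(v,j,\ell)$ for all $j$.
\item A node $(e,j,\ell)$ for each $e\in E(G)$ and $j\in[m]$. It is adjacent to $(v,j,\ell')$ whenever $v\in e$ and $\ell\le\ell'\le\min\{N,\ell+k-1\}$.
\end{itemize}
The maximum degree of $H$ is at most $kd+1\le\Delta$. Orient the edges from edge nodes to vertex nodes, and from vertex nodes to hubs. This orientation is acyclic and has out-degree at most $2k$, so the arboricity is at most $\alpha$. The hubs, together with the nodes $(v,j,\ell)$ for which $v$ is in a minimum vertex cover and $k$ divides $\ell$, dominate $H$. Hence
\begin{equation}\label{eq:optH}
\opt(H)\le N|V(G)|+mN\cdot\mathrm{VC}/k\le3mN\cdot\mathrm{VC}/k .
\end{equation}

We give the layers distinct labels from $[N]$. The identifier of a node consists of the label of its layer, its type, its index $j$ if it has one, and the identifiers of the one or two nodes of $G$ that define it. These identifiers come from a range of size polynomial in $|V(H)|$.

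Let $\rho=(r+1)k$. For fixed $N$ and $\rho<\ell\le N-\rho$, the outputs in layer $\ell$ are determined by the identifiers of $G$ and the labels of layers $\ell-\rho,\dots,\ell+\rho$. Color each $(2\rho+1)$-subset of $[N]$ by the table that lists, for every identifier assignment of $G$, the outputs in the middle layer when these labels appear in increasing order. The number of colors is bounded independently of $N$. By Ramsey's theorem there is an $N_0$, independent of $N$, such that any $N_0$ labels contain a \emph{block} of $4(2\rho+k)$ labels whose $(2\rho+1)$-subsets all have the same color.

Take $N\ge4N_0$, and remove blocks until fewer than $N_0$ labels remain. Label the layers block by block, in increasing order within each block, and use the leftover labels last. Call $\ell$ \emph{regular} if the layers $\ell-\rho,\dots,\ell+k-1+\rho$ lie in one block. At least $N/2$ layers are regular. If $\ell$ is regular, then the layers $\ell,\dots,\ell+k-1$ have identical outputs, whatever the identifiers of $G$ are.

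The nodes of $G$ can simulate the algorithm on this labeled graph $H$ in $r+O(1)$ rounds. Let $S$ be its output. For regular $\ell$ and $j\in[m]$, let $C_{j,\ell}$ contain each $v$ with $(v,j,\ell)\in S$, and both endpoints of each $e$ with $(e,j,\ell)\in S$. This is a vertex cover of $G$. Indeed, if $(e,j,\ell)\notin S$, then it is dominated by some $(v,j,\ell')$ with $v\in e$, and regularity gives $(v,j,\ell)\in S$. Moreover, $\sum_{j,\ell}|C_{j,\ell}|\le2|S|$.

Each node of $G$ now selects itself if it belongs to at least half of these covers, of which there are at least $mN/2$. The selected nodes form a vertex cover. By \eqref{eq:optH} and $\alpha\le3k$, its size is at most
\[
\frac{8|S|}{mN}\le\frac{24c\alpha}{k}\cdot\mathrm{VC}\le72c\cdot\mathrm{VC}.
\]
Therefore $r=\Omega(\log d/\log\log d)$, and $d=\Theta(\Delta/\alpha)$.
\end{proof}

\begin{thebibliography}{BEKS19}
\small

\bibitem[AF26]{AF26} S. Alipour and E. Farokhnejad. Distributed dominating set with optimal rounds and message size in bounded arboricity graphs. arXiv:2606.15411, 2026.

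\bibitem[AS26]{AS26} S. Amiri and S. Siebertz. Almost optimal constant-round approximation of dominating set in graph classes with excluded minors. arXiv:2610.09618, 2026.

\bibitem[ASW26]{ASW26} S. Amiri, S. Siebertz, and W. Wawrzyniak. Paying for fractional error: Tight constant-round approximation of covering problems with short broadcasts. arXiv:2611.02057, 2026.

\bibitem[BCS17]{BCS17} R. Bar-Yehuda, K. Censor-Hillel, and G. Schwartzman. A distributed $(2+\epsilon)$-approximation for vertex cover in $O(\log\Delta/\epsilon\log\log\Delta)$ rounds. \emph{J. ACM}, 64(3), 2017.

\bibitem[BE85]{BE85} R. Bar-Yehuda and S. Even. A local-ratio theorem for approximating the weighted vertex cover problem. \emph{Annals of Discrete Mathematics}, 25, 1985.

\bibitem[BE10]{BE10} L. Barenboim and M. Elkin. Sublogarithmic distributed MIS algorithm for sparse graphs using Nash-Williams decomposition. \emph{Distributed Computing}, 22, 2010.

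\bibitem[BEKS19]{BEKS19} R. Ben-Basat, G. Even, K. Kawarabayashi, and G. Schwartzman. Optimal distributed covering algorithms. In \emph{DISC}, 2019. arXiv:1902.09377.

\bibitem[Bla56]{Bla56} D. Blackwell. An analog of the minimax theorem for vector payoffs. \emph{Pacific J. Math.}, 6, 1956.

\bibitem[BU17]{BU17} N. Bansal and S. W. Umboh. Tight approximation bounds for dominating set on graphs of bounded arboricity. \emph{Information Processing Letters}, 122, 2017.

\bibitem[CHW08]{CHW08} A. Czygrinow, M. Ha\'n\'ckowiak, and W. Wawrzyniak. Fast distributed approximations in planar graphs. In \emph{DISC}, 2008.

\bibitem[CSS19]{CSS19} T.-H. H. Chan, M. Sozio, and B. Sun. Distributed approximate $k$-core decomposition and min-max edge orientation: Breaking the diameter barrier. In \emph{IPDPS}, 2019.

\bibitem[DCS17]{DCS17} M. Danisch, T.-H. H. Chan, and M. Sozio. Large scale density-friendly graph decomposition via convex programming. In \emph{WWW}, 2017.

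\bibitem[DGI22]{DGI22} M. Dory, M. Ghaffari, and S. Ilchi. Near-optimal distributed dominating set in bounded arboricity graphs. In \emph{PODC}, 2022. arXiv:2206.05174.

\bibitem[Dvo19]{Dvo19} Z. Dvo\v{r}\'ak. On distance $r$-dominating and $2r$-independent sets in sparse graphs. \emph{J. Graph Theory}, 91, 2019.

\bibitem[EGM18]{EGM18} G. Even, M. Ghaffari, and M. Medina. Distributed set cover approximation: Primal-dual with optimal locality. In \emph{DISC}, 2018.

\bibitem[KMW06]{KMW06} F. Kuhn, T. Moscibroda, and R. Wattenhofer. The price of being near-sighted. In \emph{SODA}, 2006.

\bibitem[KMW16]{KMW16} F. Kuhn, T. Moscibroda, and R. Wattenhofer. Local computation: Lower and upper bounds. \emph{J. ACM}, 63(2), 2016.

\bibitem[KW05]{KW05} F. Kuhn and R. Wattenhofer. Constant-time distributed dominating set approximation. \emph{Distributed Computing}, 17, 2005.

\bibitem[LW10]{LW10} C. Lenzen and R. Wattenhofer. Minimum dominating set approximation in graphs of bounded arboricity. In \emph{DISC}, 2010.

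\bibitem[MSW21]{MSW21} A. Morgan, S. Solomon, and N. Wein. Algorithms for the minimum dominating set problem in bounded arboricity graphs: Simpler, faster, and combinatorial. In \emph{DISC}, 2021.

\bibitem[Pic26]{Pic26} T. Picavet. Almost tight distributed approximation for domination in sparse graph classes. arXiv:2610.31203, 2026.

\bibitem[Sun21]{Sun21} H. Sun. An improved approximation bound for minimum weight dominating set on graphs of bounded arboricity. In \emph{WAOA}, 2021.

\end{thebibliography}

\end{document}
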